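\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Cond}[Def]{Condition}
\newtheorem{Rmk}[Def]{Remark}
\theoremstyle{plain}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lemma}[Def]{Lemma}
\newtheorem{Cor}[Def]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Leb}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}^{H(\cdot)}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ha}{\dim_{\mathcal{H}}}
\DeclareMathOperator{\Osc}{Osc}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\He}{He}

\title{Multifractional Hermite processes: dimension and exact Hausdorff measure of the graph}
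\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove Loosveldt's conjecture that the graph of a multifractional Hermite process of any order over an interval $I$ has Hausdorff dimension $2-\min_I H$. More generally, we compute this dimension for every Borel Hurst function $H$ and every Borel set of times. Under a local H\"older condition on $H$, we also find the exact Hausdorff measure of the graph. For the gauge $r^{2-H(t)}(\log\log r^{-1})^{H(t)}$, it is almost surely the lift of a deterministic measure $\kappa_d(H(t))\,dt$. The proofs rest on a deterministic bound for conditional characteristic functions, on local times and on sharp small ball estimates. A Chung-type law of the iterated logarithm is given as a complement.
\end{abstract}

\section{Introduction}

The graph of fractional Brownian motion with Hurst parameter $h$ is a basic example of a random fractal. Its Hausdorff dimension is $2-h$. Xiao \cite{Xia}, building on Talagrand \cite{Tal}, showed that it has positive and finite Hausdorff measure for the gauge
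\[ \varphi_h(r)=r^{2-h}(\log\log r^{-1})^{h}. \]
For multifractional Brownian motion \cite{BJR,PLV}, where $h$ is replaced by a function $H$, the dimension is $2-\min H$ when $H$ is regular enough \cite{PLV}. Balan\c{c}a \cite{Bal} treated irregular Hurst functions, whose own geometry then affects the answer. All these works rely on Gaussianity. This paper addresses the same questions in an arbitrary Wiener chaos.

Fix an integer $d\ge1$ and let $I_d$ be the multiple Wiener--It\^o integral with respect to a Brownian motion $B$ indexed by $\R$. For $h\in(\frac12,1)$, put
\[ \alpha=\frac12-\frac{1-h}{d},\qquad \beta=1-2\alpha=\frac{2(1-h)}{d},\qquad k_s(x)=(s-x)_+^{\alpha-1}. \]
The following processes were introduced by Loosveldt \cite{Loo}.

\begin{Def}
The \emph{generator} of order $d$ is the field
\[ X_d(t,h)=I_d\Big(\int_0^t k_s^{\otimes d}\,ds\Big),\qquad t\ge0,\ h\in(\tfrac12,1). \]
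A \emph{Hurst function} is a Borel map $H$ from $\R_+$ to a compact interval $K\subset(\frac12,1)$. The associated \emph{multifractional Hermite process} is $X(t)=X_d(t,H(t))$, and its graph over $E\subset\R_+$ is $\G_d(E)=\{(t,X(t)):t\in E\}$.
\end{Def}

The process $Z^h=X_d(\cdot,h)$ is the usual Hermite process. It is $h$-self-similar and has stationary increments. For $d=1$ it is a fractional Brownian motion, and for $d=2$ it is the Rosenblatt process.

Let $I$ be a compact interval and $\underline H(I)=\min_I H$. If $H$ is H\"older on $I$ of some order larger than $\underline H(I)$, it is shown in \cite{Loo} that, almost surely,
\begin{equation}\label{eq:old}
1+\frac{1-\underline H(I)}{d}\le \ha\G_d(I)\le\overline{\dim}_{\mathcal B}\,\G_d(I)\le 2-\underline H(I).
\end{equation}
It is also proved there that the upper bound is the true value for $d=2$, and conjectured that this holds for all $d$.

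Much has since been learnt about the laws of Hermite processes. Loosveldt, Nachit, Nourdin and Tudor proved that they are absolutely continuous \cite{LNNT1}, with smooth densities for $d=2$ \cite{LNNT2}. Moldavskaya obtained Schwartz densities for $d=3$ \cite{Mol1} and then for all $d$ \cite{Mol2}. By self-similarity and the energy method, her theorem yields the conjecture when $H$ is constant. It concerns unconditional laws at a fixed value of $h$. For the Rosenblatt process, jointly continuous local times were constructed by Kerchev, Nourdin, Saksman and Viitasaari \cite{KNSV}, and several fractal dimensions were computed in \cite{DK}.

We prove the conjecture and go further in two directions. First, we find $\ha\G_d(E)$ with no regularity assumption on $H$ or $E$. Second, we find the exact Hausdorff measure of the graph. To our knowledge, the latter was unknown for every $d\ge2$, even for constant $H$.

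The results are stated in Section \ref{sec:main}. Section \ref{sec:cond} deals with conditional densities and Section \ref{sec:dim} with dimensions. Sections \ref{sec:lt} and \ref{sec:sb} are devoted to local times and small ball probabilities, which are combined in Section \ref{sec:meas} to compute the Hausdorff measure. Section \ref{sec:osc} contains complements on oscillations.

\section{Preliminaries, strategy and main results}\label{sec:main}

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, $\Leb$ for Lebesgue measure, $|J|$ for the length of an interval and $\Osc(f,J)=\sup_Jf-\inf_Jf$. The completed $\sigma$-field generated by the increments of $B$ on $(-\infty,s]$ is $\F_s$. The letters $c,C$ denote positive deterministic constants, which are uniform in $h\in K$, and $C(\omega)$ denotes a finite random constant.

We use the standard facts on Wiener chaoses from \cite{NP}. In particular, a non-zero element of a chaos of positive order has no atom, and all $L^p$ norms are equivalent on a finite sum of chaoses. By Kolmogorov's criterion, a process $V$ in the sum of the chaoses of order at most $d$ therefore has a continuous version such that
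\begin{equation}\label{eq:HK}
\|\Osc(V,[0,1])\|_4\le C_{d,\eta}\sup_{0\le s<t\le1}\frac{\|V(t)-V(s)\|_2}{|t-s|^\eta},
\end{equation}
whenever $\eta>0$ and the right-hand side is finite. We always work with the following version of the generator.

\begin{Lemma}\label{lem:reg}
The generator has a version such that, almost surely, $X_d$ and $\partial_hX_d$ are jointly continuous and, for all $T,\eps>0$,
\begin{equation}\label{eq:reg}
|X_d(t,h)-X_d(s,h')|\le C(\omega)\big(|t-s|^{h-\eps}+|h-h'|\big),\qquad s,t\le T,\ h,h'\in K.
\end{equation}
Moreover, $\PP(\partial_hX_d(t,h)=0)=0$ for each $t>0$ and each $h$.
\end{Lemma}

\begin{proof}
We have $k_s^{\otimes d}(\mathbf x)=\Pi^{\alpha-1}$ with $\Pi=\prod_i(s-x_i)_+$, and each derivative in $h$ produces a factor $d^{-1}\log\Pi$. For small $\eps$, each derivative is thus bounded by a constant times the sum of the kernels with parameters $h-\eps$ and $h+\eps$. Hence $h\mapsto X_d(t,h)$ is smooth in $L^2(\Omega)$, and
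\[ \|\partial_h^m(X_d(t,h)-X_d(s,h))\|_p\le C_p|t-s|^{h-\eps},\qquad m\le2. \]
On $K'=[h_0,h_0+\eps]$, view $t\mapsto X_d(t,\cdot)$ as a process with values in the Sobolev space $W^{2,2}(K')\subset C^1(K')$. By Kolmogorov's criterion it has a version which is H\"older of order $h_0-2\eps$. Since $\eps$ is arbitrary, covering $K$ by such intervals gives the first claims. Finally, the kernel of $\partial_hX_d(t,h)$ is positive on $(-\infty,-1)^d$, so this variable is a non-zero element of the $d$th chaos.
\end{proof}

By \eqref{eq:reg}, the map $(t,h)\mapsto(t,X_d(t,h))$ sends a box of size $r\times r^h$ into a rectangle of roughly the same size. Such a rectangle can be covered by one square of side $r^h$, or by $r^{h-1}$ squares of side $r$. This suggests a variable version of the parabolic dimension used in \cite{PS,Bal}.

\begin{Def}
For $t\ge0$, $h\in K$, $r\in(0,1)$ and $\theta>0$, let
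\[ Q(t,h,r)=[t,t+r]\times[h,h+r^h],\qquad p(h,\theta)=\max\{h\theta,\ \theta+h-1\}. \]
A set $A\subset\R_+\times K$ is \emph{$\theta$-null} if it has countable covers by boxes $Q(t_i,h_i,r_i)$ with $\sum_ir_i^{p(h_i,\theta)}$ arbitrarily small. We set $\dim_*A=\inf\{\theta>0: A\text{ is $\theta$-null}\}$.
\end{Def}

\begin{Thm}\label{thm:dim}
For every $d\ge1$, every Hurst function $H$ and every non-empty Borel set $E\subset\R_+$, almost surely,
\[ \ha\G_d(E)=\dim_*\{(t,H(t)):t\in E\}. \]
\end{Thm}

In particular, the dimension does not depend on $d$. The conjecture follows, under a weaker assumption than in \eqref{eq:old}.

\begin{Cor}\label{cor:conj}
Let $I$ be a non-degenerate compact interval. If $H$ is continuous on $I$, then $\ha\G_d(I)\ge2-\underline H(I)$ almost surely. If $H$ is H\"older on $I$ of every order smaller than $\underline H(I)$, then, almost surely,
\[ \ha\G_d(I)=\dim_{\mathcal B}\G_d(I)=2-\underline H(I). \]
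\end{Cor}

For the exact measure, we use the local H\"older condition of \cite{Loo}, in the following form.

\begin{Cond}\label{cond}
Every $t\in\R_+$ has a neighbourhood on which $H$ is H\"older of some order $\gamma>H(t)$.
\end{Cond}

Since the local dimension varies with time, so must the gauge.

\begin{Def}
For a non-empty set $U\subset\R_+\times\R$ of small diameter, let $t_U$ be the infimum of the abscissas of its points, and let $w(U)=\varphi_{H(t_U)}(\diam U)$, with $\varphi_h(0)=0$. We define
\[ \HH(A)=\lim_{\delta\to0}\ \inf\Big\{\sum_iw(U_i): A\subset\bigcup_iU_i,\ \diam U_i\le\delta\Big\}. \]
\end{Def}

This is a Borel measure. When $H\equiv h$, it is the usual Hausdorff measure $\mathcal H^{\varphi_h}$. Under Condition \ref{cond}, the choice of $t_U$ is immaterial because, locally uniformly in time,
\begin{equation}\label{eq:ratio}
\varphi_{H(t)}(r)/\varphi_{H(s)}(r)\to1\qquad\text{as }r\to0\text{ with }|t-s|=O(r).
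\end{equation}

\begin{Thm}\label{thm:meas}
For every $d\ge1$, there is a Borel function $\kappa_d:(\frac12,1)\to(0,\infty)$, bounded away from $0$ and $\infty$ on compact sets, with the following property. If $H$ satisfies Condition \ref{cond}, then almost surely, for all Borel sets $E\subset\R_+$,
\[ \HH(\G_d(E))=\int_E\kappa_d(H(t))\,dt. \]
\end{Thm}

For a fixed gauge, this gives a sharp form of \eqref{eq:old} under the same assumption.

\begin{Cor}\label{cor:meas}
Let $h=\underline H(I)$ and assume that $H$ is H\"older on $I$ of some order larger than $h$. Then, almost surely,
\[ \mathcal H^{\varphi_h}(\G_d(I))=\kappa_d(h)\,\Leb\{t\in I:H(t)=h\}. \]
\end{Cor}

Three results of independent interest replace the Gaussian tools. The first is a form of strong local nondeterminism.

\begin{Thm}\label{thm:cond}
For all $0\le s<t$, $h\in K$ and $\xi\in\R$, almost surely,
\[ \big|\E[e^{i\xi X_d(t,h)}\mid\F_s]\big|\le\exp\big(1-c\,(t-s)|\xi|^{1/h}\big). \]
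Consequently, the conditional law of $X_d(t,h)$ given $\F_s$ has a density which extends to an entire function. On $\R$, its $m$th derivative is bounded by $C_m(t-s)^{-(m+1)h}$.
\end{Thm}

\begin{Thm}\label{thm:lt}
Let $H$ be any Hurst function. Let $I$ be a compact interval with $|I|\le1$, on which $H\le\bar h<1$. Almost surely, $X$ has a jointly continuous local time $L$ on $I$, so that $\int_Jg(X(u))\,du=\int g(x)L(x,J)\,dx$ for all intervals $J\subset I$ and Borel $g\ge0$. For $0<\theta<(1-\bar h)/(2\bar h)$ and $\eps>0$, it satisfies
\[ |L(x,J)-L(y,J)|\le C(\omega)|x-y|^\theta|J|^{1-\bar h-\bar h\theta-\eps},\qquad x,y\in\R,\ J\subset I. \]
\end{Thm}

\begin{Thm}\label{thm:sb}
For all $h\in K$ and $0<\eps\le1$,
\[ \exp(-C\eps^{-1/h})\le\PP\Big(\sup_{[0,1]}|Z^h|\le\eps\Big)\le\exp(1-c\,\eps^{-1/h}). \]
\end{Thm}

For $d=1$, Theorem \ref{thm:sb} is classical \cite{MR,Tal}. The usual proofs of its lower bound use the fact that the event is convex and symmetric as a subset of the Gaussian space, which fails for $d\ge2$.

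Our strategy is as follows. To prove Theorem \ref{thm:cond}, we exhibit many Gaussian directions along which $X_d(t,h)$ is a sum of univariate polynomials with deterministic leading coefficients. Restricting a functional to well-chosen directions is a classical device \cite{DLS}; the point here is the exact separation of variables. To prove the lower bound in Theorem \ref{thm:sb}, we represent $Z^h$ so that its unit increments are conditionally independent, and we steer the process back towards $0$ at each step. Theorem \ref{thm:meas} then follows from Talagrand's covering method and the identification of a density.

\section{Conditional densities}\label{sec:cond}

Fix $h\in K$. For a bounded interval $J=[a,b]$, let
\[ e_J(x)=\frac{\sin\pi\alpha}{\pi}\big((x-a)_+^{-\alpha}-(x-b)_+^{-\alpha}\big). \]
This function vanishes on $(-\infty,a]$. Since $0<\alpha<\frac12$, it belongs to $L^2(\R)$, and by scaling $\|e_J\|^2=\nu|J|^\beta$, with $\nu$ positive and continuous in $h$. The beta integral gives $\int k_ue_J=\one_J(u)$ for $u\ne a,b$, and $\int k_u|e_J|\le2$. By Fubini's theorem, for every bounded interval $S$ and $1\le m\le d$,
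\begin{equation}\label{eq:contr}
\Big(\int_Sk_u^{\otimes m}\,du\Big)\otimes_1e_J=\int_{S\cap J}k_u^{\otimes(m-1)}\,du,
\end{equation}
where $\otimes_1$ denotes contraction in one variable.

We shall use van der Corput's lemma \cite[Chapter VIII, \S1.2]{Ste} in this form: if $q$ is a real polynomial of degree $d$ with leading coefficient $a$, and $g$ is a standard Gaussian variable, then $|\E e^{iq(g)}|\le C_d|a|^{-1/d}$.

\begin{proof}[Proof of Theorem \ref{thm:cond}]
Cut $[s,t]$ into $N$ intervals $J_1,\dots,J_N$ of length $\ell=(t-s)/N$, and write $e_i=e_{J_i}$. These functions are linearly independent. Since $e_J$ is additive in $J$, polarization shows that their Gram matrix is
\[ G_{ij}=\tfrac12\nu\ell^\beta\big(|i-j+1|^\beta+|i-j-1|^\beta-2|i-j|^\beta\big). \]
The off-diagonal entries are non-positive by concavity. By telescoping, their absolute values add up to at most $\nu\ell^\beta$ in each row. Hence $G\le2\nu\ell^\beta\,\mathrm{Id}$.

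Let $\mathcal A$ be the $\sigma$-field generated by the $I_1(f)$ with $f$ orthogonal to all the $e_i$. It contains $\F_s$. The Gaussian vector $\zeta=G^{-1}(I_1(e_i))_{i\le N}$ is independent of $\mathcal A$. Its covariance is $G^{-1}\ge\tau^2\,\mathrm{Id}$, where $\tau=(2\nu\ell^\beta)^{-1/2}$.

We can write $X_d(t,h)=P(\zeta)$, where $P$ is a polynomial of degree at most $d$ with $\mathcal A$-measurable coefficients. The Malliavin derivative in the direction $e_i$ vanishes on these coefficients and sends $\zeta_j$ to $\delta_{ij}$, so it acts on $P$ as $\partial_i$. On a multiple integral, it acts by contraction with $e_i$. Thus \eqref{eq:contr} gives $\partial_i\partial_jP=0$ for $i\ne j$, and $\partial_i^dP=d!\,\ell$. It follows that
\[ P(z)=\sum_{i=1}^NP_i(z_i), \]
where each $P_i$ has degree $d$ and leading coefficient $\ell$.

In law, $\zeta=\tau g+\zeta'$, with $g$ a standard Gaussian vector independent of $\zeta'$. Given $\mathcal A$ and $\zeta'$, the variables $P_i(\tau g_i+\zeta_i')$ are independent polynomials in $g_i$, with leading coefficient $\ell\tau^d\ge c\,\ell^{h}$. By van der Corput's lemma,
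\[ \big|\E[e^{i\xi X_d(t,h)}\mid\F_s]\big|\le\Big(\frac{C_0N^h}{|\xi|(t-s)^h}\Big)^{N/d}. \]
Choose $c\le1$ with $C_0\sqrt c\le e^{-d}$, and take $N=\lfloor c(t-s)|\xi|^{1/h}\rfloor$. The right-hand side is then at most $e^{-N}$, and this bound is trivial if $N=0$. The claims on the density follow by Fourier inversion, since $1/h>1$.
\end{proof}

Let $H$ be any Hurst function, and let $J$ be an interval with $|J|\le1$ on which $H\le\bar h\in K$. Successive conditioning gives, for $t_0<\dots<t_n$ in $J$,
\begin{equation}\label{eq:joint}
\PP\big(|X(t_i)-X(t_{i-1})|\le x\text{ for }1\le i\le n\big)\le(Cx)^n\prod_{i=1}^n(t_i-t_{i-1})^{-\bar h}.
\end{equation}
Taking equally spaced points and $n=\lfloor c|J|x^{-1/\bar h}\rfloor$, with $c$ small, we obtain
\begin{equation}\label{eq:sbup}
\PP(\Osc(X,J)\le x)\le\exp\big(1-c|J|x^{-1/\bar h}\big).
\end{equation}
This contains the upper bound in Theorem \ref{thm:sb}. The same directions also provide a zero-one law.

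\begin{Lemma}\label{lem:01}
For $t>0$, the $\sigma$-field $\bigcap_{\delta>0}\sigma(Z^h(u)-Z^h(t):|u-t|\le\delta)$ is trivial.
\end{Lemma}

\begin{proof}
Let $N_\delta$ be the closed span of the $e_J$ with $J\cap[t-\delta,t+\delta]=\emptyset$. By \eqref{eq:contr}, the kernels of the increments of $Z^h$ in $[t-\delta,t+\delta]$ lie in $(N_\delta^\perp)^{\otimes d}$. These increments are therefore independent of $\{I_1(f):f\in N_\delta\}$.

As $e_J$ is additive in $J$ and continuous in its endpoints, the closure of $\bigcup_\delta N_\delta$ contains all translates of $e_{[0,1]}$. The Fourier transform of $e_{[0,1]}$ has modulus $c|\xi|^{\alpha-1}|\sin(\xi/2)|$, which is non-zero almost everywhere, so this closure is $L^2(\R)$. An event of the intersection is thus independent of $B$, hence of itself.
\end{proof}

\section{Fractal dimensions of the graph}\label{sec:dim}

We need Frostman's lemma in the following form \cite{How}. If a Borel subset of a compact metric space has positive $\sigma$-dimensional Hausdorff measure, it carries a compactly supported probability measure giving mass at most $Cr^\sigma$ to every ball of radius $r$. The proof below adapts the method of Peres and Sousi \cite{PS}, with $H$ in the role of their drift.

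\begin{proof}[Proof of Theorem \ref{thm:dim}]
Let $\Gamma=\{(t,H(t)):t\in E\}$. A countable union of $\theta$-null sets is $\theta$-null, so we may assume that $E$ is bounded and stays away from $0$.

\emph{Upper bound.} Let $\Gamma$ be $\theta$-null and $\theta'>\theta$. By \eqref{eq:reg}, the part of the graph coming from $\Gamma\cap Q(t,h,r)$ lies in a rectangle of size $r\times C(\omega)r^{h-\eps}$. Cover it either by one square or by squares of side $r$. The better choice contributes at most $C(\omega)r^{p(h-\eps,\theta')}$ to the $\theta'$-dimensional Hausdorff sum. For small $\eps$, we have $p(h-\eps,\theta')\ge p(h,\theta)$ for all $h\in K$. Hence $\ha\G_d(E)\le\theta'$.

\emph{Lower bound.} Let $0<\theta<\theta'<\dim_*\Gamma$ and $0<8\eps<\theta'-\theta$. There are compact intervals $J\subset(0,\infty)$ and $[h_0,h_1]\subset K$, with $|J|\le1$ and $h_1-h_0\le\eps$, such that $\Gamma'=\Gamma\cap(J\times[h_0,h_1])$ is not $\theta'$-null.

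Put $p=p(h_0,\theta')$ and use the metric $\max\{|t-s|^{h_1},|y-y'|\}$. A subset of $\Gamma'$ of diameter at most $r^{h_1}$ lies in a box $Q(t,y,r)$ with $y\ge h_0$, and $r^{p(y,\theta')}\le r^p$. So $\Gamma'$ has positive $p/h_1$-dimensional measure for this metric. Frostman's lemma gives a probability measure $\nu$ on $\Gamma'$ such that
\begin{equation}\label{eq:frost}
\nu\otimes\nu\{|t-s|\le u,\ |H(t)-H(s)|\le v\}\le Cu^p(1+vu^{-h_1}).
\end{equation}

Fix a point in the support of $\nu$. By Lemma \ref{lem:reg}, it almost surely has a random rectangular neighbourhood $\mathcal R$ on which $|\partial_hX_d|$ is bounded away from $0$. We have $\nu(\mathcal R)>0$. If $(t,H(t))$ and $(s,H(s))$ belong to $\mathcal R\cap\Gamma'$, the mean value theorem and \eqref{eq:reg} give
\[ |H(t)-H(s)|\le C(\omega)\big(|X(t)-X(s)|+|t-s|^{h_0-\eps}\big). \]
Suppose moreover that the corresponding points of the graph are at distance at most $r$. Put $u=\max\{|t-s|,r^{1/h_0}\}$, so that $r^2\le u\le r\le u^{h_0}$. For $r$ smaller than a random threshold, we get
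\begin{equation}\label{eq:pairs}
|t-s|\le r,\qquad|H(t)-H(s)|\le u^{h_0}r^{-3\eps},\qquad|X(t)-X(s)|\le r.
\end{equation}

Let $N(r)$ be the $\nu\otimes\nu$-measure of the set of all pairs satisfying \eqref{eq:pairs}. The first two conditions are deterministic. We sort the pairs satisfying them into $O(\log r^{-1})$ classes, according to the dyadic size of $u$. By \eqref{eq:frost}, a class has measure at most $Cu^pr^{-5\eps}$. For each pair in it, the third condition has probability at most
\[ Cru^{-h_1}\le Cr^{1-2\eps}u^{-h_0}. \]
This follows from \eqref{eq:joint} if $u=|t-s|$, and is trivial otherwise. Therefore
\[ \E N(r)\le Cr^{-8\eps}\max_{r^{1/h_0}\le u\le r}ru^{p-h_0}=Cr^{-8\eps}\max\{r^{p/h_0},r^{1+p-h_0}\}\le Cr^{\theta'-8\eps}. \]
Thus $\sum_m2^{m\theta}N(2^{-m})<\infty$ almost surely. The image of $\nu|_{\mathcal R}$ on $\G_d(E)$ is then a non-zero measure with finite $\theta$-energy, and $\ha\G_d(E)\ge\theta$ by \cite[Theorem 4.13]{Fal}.
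\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:conj}]
Let $\underline H(I)<h<1$, and choose a non-degenerate interval $J\subset I$ on which $H\le h$. A box $Q(t_i,h_i,r_i)$ meeting the graph of $H|_J$ has $h_i\le h$, so that $p(h_i,2-h)\le1$. Every cover of this graph by such boxes thus satisfies $\sum_ir_i^{p(h_i,2-h)}\ge\sum_ir_i\ge|J|$. Theorem \ref{thm:dim} gives $\ha\G_d(I)\ge2-h$, and we let $h$ decrease to $\underline H(I)$.

Under the H\"older assumption, \eqref{eq:reg} shows that $X$ is H\"older on $I$ of every order smaller than $\underline H(I)$. Hence $\overline{\dim}_{\mathcal B}\,\G_d(I)\le2-\underline H(I)$ by \cite[Corollary 11.2]{Fal}.
\end{proof}

\section{Local times}\label{sec:lt}

We pass from conditional first moments to all moments by an argument of John--Nirenberg type; see \cite{Le} for the general principle. Let $\chi$ be a smooth probability density supported in $[-1,1]$, let $\chi_\delta=\delta^{-1}\chi(\cdot/\delta)$, and put
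\[ L_\delta(x,J)=\int_J\chi_\delta(X(u)-x)\,du. \]

\begin{proof}[Proof of Theorem \ref{thm:lt}]
Fix $J=[s,t]\subset I$, and let
\[ g=\chi_\delta(\cdot-x)-\chi_{\delta'}(\cdot-y),\qquad\rho=|x-y|+\delta+\delta', \]
\[ A(v)=\int_s^vg(X(u))\,du,\qquad A^*=\sup_J|A|,\qquad V=\int_J|g(X(u))|\,du. \]
Since $\int|g|\le2$, ordering the time variables and conditioning successively gives $\|V\|_n\le C_n|J|^{1-\bar h}$. The same bound holds for $L_\delta(x,J)$. Since $\int g=0$, Theorem \ref{thm:cond} with $m=0,1$ gives, for $v<u$,
\[ |\E[g(X(u))\mid\F_v]|\le C(u-v)^{-\bar h}\min\{1,\rho(u-v)^{-\bar h}\}. \]
As $2\theta<1$ and $\bar h(1+2\theta)<1$, integration in $u$ yields, for all $v\in J$,
\[ |\E[A(t)-A(v)\mid\F_v]|\le\eta:=C|J|^{1-\bar h}\min\{1,(\rho|J|^{-\bar h})^{2\theta}\}. \]
By Doob's inequality, $\|A^*\|_n\le2\|A(t)\|_n+\eta$ for $n\ge2$. For even $n$, the identity
\[ A(t)^n=n(n-1)\int_s^tA(v)^{n-2}\,(A(t)-A(v))\,g(X(v))\,dv \]
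and conditioning on $\F_v$ give $\E A(t)^n\le n^2\eta\,\|A^*\|_n^{n-2}\|V\|_{n}$. These two inequalities imply $\|A^*\|_n^2\le C_n\eta(\eta+\|V\|_n)$, whence
\[ \|L_\delta(x,J)-L_{\delta'}(y,J)\|_n\le C_n(|x-y|+\delta+\delta')^\theta|J|^{1-\bar h-\bar h\theta}. \]

So $L_\delta(x,J)$ converges in every $L^n(\Omega)$, uniformly in $x$. The limit $L(x,J)$ is additive in $J$ and satisfies the same moment bounds, with $\delta=\delta'=0$. Apply Kolmogorov's criterion first in $x$, and then in time with values in a H\"older space. As $\theta$ can be slightly increased, this gives a continuous version with the stated estimate for $x,y$ in any compact set. Letting $\delta\to0$ in $\int g(x)L_\delta(x,J)\,dx$, for continuous compactly supported $g$, gives the occupation formula. Since $X$ is bounded on $I$, $L$ vanishes for large $|x|$, and the estimate holds on all of $\R$.
\end{proof}

\section{Small ball probabilities}\label{sec:sb}

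This section only concerns the law of $Z^h$, so we may change the representation. We use a white noise on the set of intervals, in the spirit of the micropulse construction of fractional Brownian motion \cite{CM}. Let $W$ be an isonormal process on $L^2(\T)$, where $\T=\{(a,b)\in\R^2:a<b\}$, and let
\[ g_s(a,b)=(b-a)^{-1-\beta/2}\one_{\{a<s<b\}}. \]
Then $\int_\T g_sg_t=R(s-t)$, where
\begin{equation}\label{eq:R}
R(x)=\int_{|x|}^\infty(\ell-|x|)\ell^{-2-\beta}\,d\ell=\frac{|x|^{-\beta}}{\beta(1+\beta)}.
\end{equation}
In this section, multiple integrals are taken with respect to $W$, and we put
\[ Z(t)=I_d\Big(\int_0^tg_s^{\otimes d}\,ds\Big). \]
We write $\He_m$ for the monic Hermite polynomials and $\He_m(y,\sigma)=\sigma^m\He_m(y/\sigma)$. The latter is a homogeneous polynomial of degree $m$ in $(y,\sigma)$, and $I_m(f^{\otimes m})=\He_m(W(f),\|f\|)$.

The process $Z$ has the law of $Z^h$, up to a positive factor which is continuous in $h$. Indeed, replace $g_s$ by its average $g_s^\eps$ over $[s,s+\eps]$. The process becomes $\int_0^t\He_d(W(g_s^\eps),\|g^\eps_s\|)\,ds$, whose law depends only on $R$. It converges to $Z(t)$ in $L^2(\Omega)$, because $R\in L^d_{\rm loc}$. The same applies to the kernels $k_s$, for which $\int k_sk_t=\mathrm B(\alpha,\beta)|s-t|^{-\beta}$.

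We shall use Royen's Gaussian correlation inequality \cite{Roy,LM}: a centred Gaussian measure $\gamma$ satisfies $\gamma(A\cap A')\ge\gamma(A)\gamma(A')$ for closed symmetric convex sets $A,A'$. It extends from $\R^n$ to separable Banach spaces by finite-dimensional approximation.

\begin{proof}[Proof of Theorem \ref{thm:sb}]
Only the lower bound remains. By compactness, it suffices to prove it for $h$ in a neighbourhood of a given $h_0$.

\emph{Step 1: conditional independence.} For $i\in\mathbb Z$, let $\T_i=\{i<a<b<i+1\}$, and let $\T_*$ be the complement of $\bigcup_i\T_i$ in $\T$. For $s\in(i,i+1)$, write $g_s=g_s'+g_s''$, with $g_s'=g_s\one_{\T_i}$ and $g_s''=g_s\one_{\T_*}$. The function $\sigma(s)=\|g_s''\|$ is positive and $1$-periodic, and
\[ \sigma(s)^2\le R(s-i)+R(i+1-s). \]
Since $d\beta<1$, we have $\sigma\in L^{2d}(0,1)$. The Gaussian process $Y(s)=W(g_s'')$ thus has paths in $L^{2d}_{\rm loc}$, and its law is invariant under integer shifts. By dominated convergence, $\sigma$ and $Y$ depend continuously on $h$, in $L^{2d}(0,1)$ and $L^{2d}(\Omega\times(0,1))$ respectively.

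For deterministic $y\in L^{2d}(0,1)$ and $t\in[0,1]$, put
\[ F(y,t)=\sum_{m=0}^d\binom dmI_{d-m}\Big(\int_0^t\He_m(y(s),\sigma(s))\,(g_s')^{\otimes(d-m)}\,ds\Big). \]
Each weight $\phi=\He_m(y,\sigma)$ belongs to $L^2(0,1)$. The increment of the corresponding term over an interval $J$ has second moment at most
\[ C\iint_{J^2}|\phi(s)\phi(s')|\,|s-s'|^{-d\beta}\,ds\,ds'\le C\|\phi\|_{L^2}^2|J|^{1-d\beta}. \]
By \eqref{eq:HK},
\begin{equation}\label{eq:F4}
\Big\|\sup_{t\le1}|F(y,t)|\Big\|_4\le C\qquad\text{whenever }\|y\|_{L^{2d}}\le1.
\end{equation}

Now expand $(g_s'+g_s'')^{\otimes d}$. The multiple integrals factorize, because $g_s'$ and $g_s''$ have disjoint supports. (The integral in $s$ may be exchanged with them after truncating $g'_s$ to $b-a>\eps$, and the above bound allows us to let $\eps\to0$.) We find that, given the noise on $\T_*$, the processes $(Z(i+t)-Z(i))_{t\in[0,1]}$ are independent. The $i$th one has the law of $F(y,\cdot)$ with $y=Y(i+\cdot)$.

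\emph{Step 2: both signs are possible.} We claim that there are $\delta,p,M>0$ such that, for $h$ near $h_0$, for $\|y\|_{L^{2d}}\le\delta$ and for both choices of sign,
\begin{equation}\label{eq:signs}
\PP\Big(\pm F(y,1)>0,\ \sup_{t\le1}|F(y,t)|\le M\Big)\ge p.
\end{equation}
Let $v_0$ be a bounded function on $\T_0$, and put $v=(b-a)^{1+\beta/2}v_0$. The function
\[ \psi(s)=\int_\T g_s'v=\iint_{a<s<b}v_0(a,b)\,da\,db \]
does not depend on $h$. Concentrating $v_0$ near a point $(a_0,b_0)$ makes $\psi$ approximate $\one_{(a_0,b_0)}$, so the functions $\psi$ form a dense subspace of $L^d(0,1)$. Let $\mathcal E=\exp(W(v)-\|v\|^2/2)$. We have $\E[I_m(f)\mathcal E]=\langle f,v^{\otimes m}\rangle$, so the binomial formula for Hermite polynomials gives
\[ \E[F(y,1)\mathcal E]=\int_0^1\He_d(y(s)+\psi(s),\sigma(s))\,ds. \]
The right-hand side is continuous in $y,\psi,\sigma\in L^d(0,1)$.

Choose $x_\pm\in\R$ with $\pm\He_d(x_\pm)>0$, and choose $\psi_\pm$ close to $x_\pm\sigma$ for the parameter $h_0$. There are then $\eta>0$ and $\delta\in(0,1]$ such that $\pm\E[F(y,1)\mathcal E_\pm]\ge\eta$ for $h$ near $h_0$ and $\|y\|_{L^{2d}}\le\delta$. H\"older's inequality gives
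\[ \eta\le\PP(\pm F(y,1)>0)^{1/2}\,\|F(y,1)\|_4\,\|\mathcal E_\pm\|_4. \]
With \eqref{eq:F4}, this bounds $\PP(\pm F(y,1)>0)$ from below, and \eqref{eq:signs} follows for $M$ large.

\emph{Step 3: steering.} A centred Gaussian measure on a separable Banach space charges every ball around $0$. By continuity in $h$, we get $\PP(\|Y\|_{L^{2d}(0,1)}\le\delta)\ge q>0$ for $h$ near $h_0$. By Royen's inequality, the event
\[ \{\|Y\|_{L^{2d}(i,i+1)}\le\delta\text{ for }0\le i<n\} \]
has probability at least $q^n$.

On this event, condition on the noise on $\T_*$ and require, successively for $i=0,\dots,n-1$, that
\[ \sup_{[i,i+1]}|Z-Z(i)|\le M\qquad\text{and}\qquad Z(i)\,(Z(i+1)-Z(i))\le0. \]
By Step 1 and \eqref{eq:signs}, each requirement has conditional probability at least $p$ given the preceding blocks. Together they force $|Z(i)|\le M$ for all $i\le n$, and hence $\sup_{[0,n]}|Z|\le2M$. By self-similarity,
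\[ \PP\Big(\sup_{[0,1]}|Z|\le2Mn^{-h}\Big)\ge(pq)^n. \]
It remains to take $n=\lceil(2M/\eps)^{1/h}\rceil$.
\end{proof}

The same representation separates scales. This gives an analogue of the key estimate in \cite{Tal}.

\begin{Prop}\label{prop:tal}
There is a constant $A$ such that the following holds for all large $j$ and all $h\in K$. For $j\le m\le2j$, let $J_m\subset\R_+$ be any interval of length $2^{-m}$. With probability at least $1-\exp(-j^{1/5})$, some $m\in[j,2j]$ satisfies
\[ \Osc(Z^h,J_m)\le A\,2^{-mh}(\log j)^{-h}. \]
\end{Prop}

\begin{proof}
We work with $Z$. For $U>1$, define $Z^{(U)}$ by restricting $g_s$ to $U^{-1}<b-a\le U$, and let $R_U$ be the corresponding covariance. By \eqref{eq:R},
\[ 0\le R(x)-R_U(x)\le R(x)\one_{\{|x|\le1/U\}}+CU^{-\beta}. \]
The increment of $Z-Z^{(U)}$ over $J\subset[0,1]$ therefore has variance
\[ d!\iint_{J^2}(R^d-R_U^d)(s-s')\,ds\,ds'\le C|J|\,(U^{-(1-d\beta)}+U^{-\beta}). \]
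So $\|\Osc(Z-Z^{(U)},[0,1])\|_2\le CU^{-c}$, by \eqref{eq:HK}.

Let $q=\lfloor\sqrt j\rfloor$, and let $m_i=j+iq$ for $1\le i\le q$. Define $Z_i$ by restricting $g_s$ to $2^{-m_i-q/2}<b-a\le2^{-m_i+q/2}$. These ranges are disjoint, so the $Z_i$ are independent. Put $\eps=\frac A3(\log j)^{-h}$. By translation, scaling and Chebyshev's inequality, for large $j$,
\[ \PP\big(\Osc(Z-Z_i,J_{m_i})>\eps2^{-m_ih}\big)\le\pi_j:=e^{-c\sqrt j}. \]
If $A$ is large enough, Theorem \ref{thm:sb} gives $\PP(\Osc(Z,J_{m_i})\le\eps2^{-m_ih})\ge j^{-1/4}$. The independent events $\{\Osc(Z_i,J_{m_i})\le2\eps2^{-m_ih}\}$ thus have probability at least $j^{-1/4}-\pi_j$. The conclusion fails with probability at most
\[ (1-j^{-1/4}+\pi_j)^q+q\pi_j\le\exp(-j^{1/5}).\qedhere \]
\end{proof}

\section{Exact Hausdorff measure of the graph}\label{sec:meas}

In this section, $H$ satisfies Condition \ref{cond}. We begin with an upper bound, by the covering method of \cite{Tal,Xia}.

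\begin{Prop}\label{prop:cover}
There is a constant $C$, depending only on $d$ and $K$, such that almost surely $\HH(\G_d(E))\le C\Leb(E)$ for all Borel sets $E\subset\R_+$.
\end{Prop}

\begin{proof}
Every open subset of $\R_+$ is a countable union of non-overlapping closed dyadic intervals $J$ on which $H$ is H\"older of some order $\gamma>\max_JH$. By outer regularity, it suffices to treat one such $J$.

Let $\lambda\subset J$ be a dyadic interval of length $2^{-2j}$, and put $h=h_\lambda=H(\min\lambda)$. Let $\lambda'\supset\lambda$ be dyadic of length $2^{-m}$, with $j\le m\le2j$. By \eqref{eq:reg}, $|X-Z^h|\le C(\omega)2^{-m\gamma}$ on $\lambda'$. The graph over $\lambda'$ is covered by at most $1+2^m\Osc(X,\lambda')$ squares of side $2^{-m}$. By \eqref{eq:ratio}, for $j$ beyond a random threshold independent of $\lambda$ and $\lambda'$, their total weight is at most
\begin{equation}\label{eq:cost}
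C|\lambda'|\big(1+2^{mh}(\log j)^h\Osc(Z^h,\lambda')\big).
\end{equation}

Call $\lambda$ good if one of these intervals $\lambda'$ satisfies $\Osc(Z^{h},\lambda')\le A2^{-mh}(\log j)^{-h}$, and bad otherwise. For each good $\lambda$ select such a $\lambda'$, and keep only the maximal selected intervals. They do not overlap, so by \eqref{eq:cost} the graph over their union has a cover of weight at most $C|J|$.

For the bad intervals, use \eqref{eq:cost} with $\lambda'=\lambda$. By scaling and \eqref{eq:HK}, we have $\|2^{2jh}\Osc(Z^h,\lambda)\|_2\le C$. By the Cauchy--Schwarz inequality and Proposition \ref{prop:tal}, the sum of \eqref{eq:cost} over all bad intervals has expectation at most $C(\log j)\exp(-j^{1/5}/2)$. This is summable in $j$, so the sum tends to $0$ almost surely.
\end{proof}

For a continuous function $f$ on $\R_+$, let $\mu_f(U)=\Leb\{u:(u,f(u))\in U\}$. Define the upper convex density
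\[ \Theta_f(t,h)=\lim_{\delta\to0}\ \sup_U\frac{\mu_f(U)}{\varphi_h(\diam U)}, \]
where $U$ ranges over the compact convex sets containing $(t,f(t))$ with $0<\diam U\le\delta$. The value is unchanged if we only use translates by $(t,f(t))$ of rational polygons containing the origin. So $\Theta$ is jointly measurable, and it depends only on the increments of $f$ near $t$. The next lemma is a variable-gauge form of the classical density theorems \cite{RT}, \cite[\S2.10]{Fed}.

\begin{Lemma}\label{lem:dens}
Let $E$ be a bounded Borel set, let $G$ be the graph of $f$ over $E$, and let $0<a<\infty$.
\begin{enumerate}
\item If $\Theta_f(t,H(t))<a$ on $E$, then $\HH(G)\ge\Leb(E)/a$.
\item If $\Theta_f(t,H(t))>a$ on $E$, then $\HH(G)\le\Leb(E)/a$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For the first claim, let $E_n$ be the set of $t\in E$ such that $\mu_f(U)\le a\varphi_{H(t)}(\diam U)$ for all compact convex $U\ni(t,f(t))$ of diameter at most $1/n$. These sets increase to $E$. Taking closed convex hulls does not change the weights of a cover. So \eqref{eq:ratio} shows that $a\HH(G)$ is at least the outer Lebesgue measure of $E_n$, and we let $n\to\infty$.

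For the second claim, let $O\supset G$ be a bounded open set and let $\delta>0$. Consider the compact convex sets $U\subset O$ with $0<\diam U\le\delta$ and $\mu_f(U)>a\,w(U)$. By \eqref{eq:ratio}, each point of $G$ lies in arbitrarily small sets of this family. By Vitali's lemma \cite[\S2.8]{Fed}, there is a disjoint subfamily $(U_i)$ such that each $U$ meets some $U_i$ with $\diam U\le2\diam U_i$. This subfamily is countable, and $\sum_iw(U_i)\le\mu_f(O)/a$.

Let $\widehat U_i$ be the closed $2\diam U_i$-neighbourhood of $U_i$ in $\R_+\times\R$. For every $N$, the sets $U_i$ with $i\le N$ and $\widehat U_i$ with $i>N$ cover $G$, and $w(\widehat U_i)\le Cw(U_i)$. Letting $N\to\infty$ and then $\delta\to0$ gives $\HH(G)\le\mu_f(O)/a$. We conclude by outer regularity, since $\mu_f(G)=\Leb(E)$.
\end{proof}

We now identify the density, first for a constant Hurst function.

\begin{Prop}\label{prop:kappa}
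There is a Borel function $\kappa_d$, with $c\le\kappa_d\le C$ on $K$, such that for each $t>0$ and each $h$, almost surely $\Theta_{Z^h}(t,h)=1/\kappa_d(h)$.
\end{Prop}

\begin{proof}
By Lemma \ref{lem:01}, $\Theta_{Z^h}(t,h)$ is almost surely equal to a constant in $[0,\infty]$. This constant does not depend on $t$, by stationarity of the increments, and it is Borel in $h$, by joint measurability. Fubini's theorem, the first part of Lemma \ref{lem:dens} and Proposition \ref{prop:cover}, applied with $H\equiv h$, show that it is at least $1/C$.

For the upper bound, let $T_r=\Leb\{u\in[t,t+r]:|Z^h(u)-Z^h(t)|\le r\}$. Ordering the time variables and using \eqref{eq:joint} with $x=2r$, we get
\[ \E T_r^n\le n!\,(Cr)^n\,\frac{\Gamma(1-h)^n\,r^{n(1-h)}}{\Gamma(1+n(1-h))}\le(C_1r^{2-h}n^h)^n. \]
The same computation applies to $[t-r,t]$, with $t$ as the last point instead of the first. Take $r=2^{-m}$ and $n=\lceil2\log m\rceil$. By Markov's inequality, each of the two occupation times exceeds $eC_1r^{2-h}n^h$ with probability at most $m^{-2}$. The Borel--Cantelli lemma and monotonicity in $r$ give $\Theta_{Z^h}(t,h)\le C$.
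\end{proof}

Near a time $t$, the vertical distance between the graphs of $X$ and $Z^{H(t)}$ may be much larger than the sets $U$ in the definition of $\Theta$. The regularity of local times shows that this does not affect the density.

\begin{Prop}\label{prop:freeze}
For each $t>0$, with $h=H(t)$, almost surely $\Theta_X(t,h)=\Theta_{Z^h}(t,h)$.
\end{Prop}

\begin{proof}
By \eqref{eq:reg} and Condition \ref{cond}, there is $\eta>0$ such that $|X-Z^h|\le C(\omega)r^{h+3\eta}$ on $[t-r,t+r]$ for small $r$. Fix $0<\theta<(1-h)/(2h)$. Apply Theorem \ref{thm:lt} to $X$ and to $Z^h$ on a small interval around $t$, with $\bar h$ close to $h$. For small $r$ and intervals $J\subset[t-r,t+r]$, both local times satisfy
\[ |L(x,J)-L(y,J)|\le C(\omega)|x-y|^\theta r^{1-h-h\theta-\theta\eta/2}. \]
Take $\delta=r^{h+\eta}$. Since $L_\delta(\cdot,J)$ is a mollification of $L(\cdot,J)$, both processes satisfy $|L-L_\delta|\le C(\omega)r^{1-h+\theta\eta/2}$. Since $|\chi_\delta'|\le C\delta^{-2}$, we also have
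\[ |L_\delta^X(x,J)-L_\delta^{Z^h}(x,J)|\le C(\omega)\,r\,\delta^{-2}r^{h+3\eta}=C(\omega)r^{1-h+\eta}. \]
Thus $|L^X(x,J)-L^{Z^h}(x,J)|=o(r^{1-h})$, uniformly in $x$ and $J\subset[t-r,t+r]$.

Let $U$ be a compact convex set of diameter $r$ containing $(t,X(t))=(t,Z^h(t))$. Its horizontal slices $U_x$ are intervals. The occupation formula gives $\mu_X(U)=\int L^X(x,U_x)\,dx$, and likewise for $Z^h$. The slices are empty for $x$ outside an interval of length $r$. Hence $|\mu_X(U)-\mu_{Z^h}(U)|=o(r^{2-h})$, uniformly in $U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:meas}]
By Propositions \ref{prop:kappa} and \ref{prop:freeze} and Fubini's theorem, almost surely,
\[ \Theta_X(t,H(t))=1/\kappa_d(H(t)) \]
for all $t$ outside a Borel set of Lebesgue measure zero. By Proposition \ref{prop:cover}, the graph over this set has $\HH$-measure zero. Let $\tau>1$, and split the rest of $E$ into countably many bounded Borel sets on which $\kappa_d(H(t))$ varies by a factor at most $\tau$. Apply both parts of Lemma \ref{lem:dens} to each of them, add up, and let $\tau\to1$.
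\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:meas}]
On $\{t\in I:H(t)=h\}$, we have $X=Z^h$, so Theorem \ref{thm:meas} for the constant Hurst function gives the measure of this part of the graph. On $\{t\in I:H(t)\ge h+1/n\}$, inequality \eqref{eq:reg} shows that $X$ is H\"older of some order larger than $h$. The graph over this set has dimension smaller than $2-h$, and hence $\mathcal H^{\varphi_h}$-measure zero.
\end{proof}

\section{Complements on the oscillations}\label{sec:osc}

Extending the work of Ayache \cite{Aya}, Loosveldt \cite[Theorem 4.1]{Loo} bounds the oscillation of $X$ around every point $t$ from below, along a sequence of radii $r$. His bound is a multiple of $r^{H(t)}(\log r^{-1})^{-a}$, with $a=d^2H(t)/(2(1-H(t)))$. Our estimates give the exponent $a=H(t)$, for all small radii and all $d$. They also give the exact lower envelope at a fixed point.

\begin{Thm}
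Assume that, for each $t$, there is $\gamma>H(t)$ such that $|H(u)-H(t)|=O(|u-t|^\gamma)$ as $u\to t$.
\begin{enumerate}
\item Almost surely, for all $t>0$,
\[ \liminf_{r\to0}\frac{\Osc(X,[t-r,t+r])}{r^{H(t)}(\log r^{-1})^{-H(t)}}\ge c. \]
\item There is a function $\kappa_d':(\frac12,1)\to(0,\infty)$, depending only on $d$, such that for each $t>0$, almost surely,
\[ \liminf_{r\to0}\frac{\Osc(X,[t-r,t+r])}{r^{H(t)}(\log\log r^{-1})^{-H(t)}}=\kappa_d'(H(t)). \]
\end{enumerate}
\end{Thm}

\begin{proof}
Let $\lambda$ be a dyadic interval of length $2^{-m}$, and let $\bar h=\sup_\lambda H$. By \eqref{eq:sbup},
\[ \PP\big(\Osc(X,\lambda)\le(c2^{-m}/m)^{\bar h}\big)\le e^{1-m}. \]
By the Borel--Cantelli lemma, only finitely many of these events occur for $\lambda$ in a given bounded set. Given $t$ and $r$, choose $\lambda\ni t$ with $r/2<2^{-m}\le r$. Since $\bar h-H(t)=O(r^\gamma)$, the first claim follows.

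For the second claim, \eqref{eq:reg} allows us to replace $X$ by $Z^h$, with $h=H(t)$. The lower limit is then a constant independent of $t$, by Lemma \ref{lem:01} and stationarity of the increments. It is finite by Proposition \ref{prop:tal}, applied to intervals centred at $t$. It is positive by the Borel--Cantelli lemma, because \eqref{eq:sbup} gives, for small $c$,
\[ \PP\big(\Osc(Z^h,[t,t+2^{-m}])\le(c2^{-m}/\log m)^h\big)\le e\,m^{-2}.\qedhere \]
\end{proof}

\begin{Rmk}
The constants $\kappa_d(h)$ and $\kappa'_d(h)$ come from a zero-one law, and our method does not give their values. Nor do we prove that $\eps^{1/h}\log\PP(\sup_{[0,1]}|Z^h|\le\eps)$ has a limit as $\eps\to0$.
\end{Rmk}

\end{document}
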